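# Apparent double points of families of lines and characterization of Veronese varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X\subset G(1,N)$, $N\ge n+3$, be a smooth $n$-dimensional family of lines sweeping out a nondegenerate variety of dimension $n+1$. We prove that a general projection of $X$ to $G(1,n+1)$ is either an embedding or has at least $\binom{N-n-1}{2}$ double points. The bound is sharp for all $n$ and $N$. In particular, the Veronese variety is the only such subvariety of $G(1,2n+1)$ with fewer than $\binom n2$ apparent double points. We classify the varieties without apparent double points for $N\ge 2n-1$, and show that for $N=2n-1$ their degree is unbounded.

## 0. Introduction.

Severi [S] characterized the Veronese surface in $\mathbf P^5$ by the absence of apparent double points, and Zak [Z] extended this to all dimensions. Since $G(1,n+1)$ has dimension $2n$, the same question arises for $n$-dimensional families of lines projected to $\mathbf P^{n+1}$. For surfaces it was answered by Arrondo and Sols [A-S].

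Call an $n$-fold $X\subset G(1,N)$ *uncompressed* if its lines sweep out a variety of dimension $n+1$, and *nondegenerate* if they span $\mathbf P^N$. The main theorem of Arrondo's paper [A] concerns smooth, nondegenerate, uncompressed $X\subset G(1,2n+1)$. It says that if $X$ projects isomorphically to $G(1,n+1)$, then $X$ is the *Veronese variety*, that is, $\mathbf P^n$ embedded by $\mathcal O(1)\oplus\mathcal O(1)$. Arrondo, Sierra and Ugaglia [ASU] studied isomorphic projections in the range $N\ge n+3$. They obtained the classification for $N=2n$, where the blow-up of $\mathbf P^n$ at a point also appears. A version for higher-dimensional linear spaces is given in [A-P].

Here we allow the projection to have double points. Let $\nu(X)$ be their number for a general projection. For $X$ smooth, nondegenerate and uncompressed, and $N\ge n+3$, we prove the following.

* Either $\nu(X)\ge\binom{N-n-1}{2}$, or $\nu(X)=0$ and $X$ comes from a family of lines on a cone over $\mathbf P^1\times\mathbf P^m$ (Theorem 3.1). The bound is attained for all $n$ and $N$ (Example 1.3).
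* For $N\ge 2n+1$, the inequality $\nu(X)<\binom{N-n-1}{2}$ characterizes the Veronese variety (Corollary 3.2).
* For $N\ge 2n-1$ we classify the varieties satisfying this inequality (Theorem 3.3). For $N=2n-1$ they include varieties of arbitrarily large degree that are not projections of the Veronese variety (Example 1.7).

The last examples have no secant defect in the sense of [A], contrary to a statement made there (see Section 4). We therefore use no result of [A] or [ASU], and our arguments give independent proofs for $N=2n+1$ and $N=2n$.

The lower bound comes from moving the centre of projection to a linear space spanned by points of the swept variety. For subvarieties of projective space, degenerate projections were used to count secant lines in [CMR] and [C-R], and the latter paper has a binomial bound for the degree of a secant variety. Most of our work concerns the case in which this degeneration fails.

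Section 1 contains definitions and examples, and Section 2 the lemmas needed for the main theorems. These are proved in Section 3. Section 4 discusses secant defects and what remains open.

## 1. Preliminaries.

We work over $\mathbf C$. By the Lefschetz principle the results hold over any algebraically closed field of characteristic zero.

**Notation.** We write $\mathbf P^N=\mathbf P(V)$ for the space of one-dimensional subspaces of $V$. A point $\ell\in G(1,N)$ corresponds to a subspace $L\subset V$. We often use the same letter for a subspace and its projectivization, and a hat denotes an affine cone.

Throughout, $X\subset G(1,N)$ is smooth, irreducible, nondegenerate and uncompressed, of dimension $n$. Let $S\subset V\otimes\mathcal O_X$ be the tautological bundle, let $I=\mathbf P(S)$, and let $Z\subset\mathbf P^N$ be the union of the lines of $X$. We put
$$c=\operatorname{codim}Z=N-n-1,\qquad \mu=\deg(I\to Z).$$

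On the Hilbert scheme $X^{[2]}$ of subschemes $\xi$ of length two, the spaces $H^0(\xi,S^*)^*$ form a rank four bundle $\mathcal S$ with a map to $V$. Its image at $\xi$ is the span $\langle\xi\rangle$ of the two (possibly infinitely close) lines, and is a solid or a plane. In the second case we call $\xi$ *planar*. The two lines then have a unique *common point* $z$, meaning that $\xi\times\{z\}\subset I$.

Let $\pi:V\to\mathbf C^{n+2}$ be a projection whose centre misses $Z$. Its *double point scheme* $D_\pi\subset X^{[2]}$ is the locus where $\mathcal S\to\mathbf C^{n+2}$ has rank at most two. It is empty exactly when $X\to G(1,n+1)$ is an embedding. Two smooth branches crossing transversally give one reduced point of $D_\pi$.

**Lemma 1.1.** *All the finite schemes $D_\pi$ have the same length.*

*Proof.* The rank is at least two everywhere. So $D_\pi$ is locally defined by $2n$ equations in the smooth $2n$-fold $X^{[2]}$. Hence the $D_\pi$ form a finite flat family over the open set of those $\pi$ for which $D_\pi$ is finite, and this set is irreducible or empty. ∎

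**Definition.** This length is the *number of apparent double points* $\nu(X)$. We set $\nu(X)=\infty$ if no $D_\pi$ is finite.

The next lemma is a form of conditions (∗) and (∗∗) of [A].

**Lemma 1.2.** *(a) If $\nu(X)<\infty$, the planes of any irreducible family of planar schemes of dimension $>n$ sweep out a variety of dimension at most $n+1$.*

*(b) Suppose that all the planes $\langle\xi\rangle$ sweep out a set of dimension at most $n+1$. Suppose also that the lines contained in the solids $\langle\xi\rangle$ form a family of dimension $<2n+4$. Then $\nu(X)=0$.*

*Proof.* (a) Let the family have dimension $f>n$, and suppose that its planes sweep out a variety of dimension at least $n+2$. A general centre has codimension $n+2$. Its preimage in the $\mathbf P^2$-bundle over the family is therefore nonempty, of dimension $f-n>0$. The centre meets each plane in at most one point, because it misses $Z$. So $D_\pi$ is infinite.

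(b) A general centre misses the planes. It contains none of the lines in question, since lying in the centre is a condition of codimension $2n+4$. ∎

**Example 1.3.** Let $A=\mathbf C^2$ and $V=A\oplus S^cA\oplus\mathbf C^{n-1}$. Let $X$ consist of the lines $\langle t,\ yt^c+w\rangle$, where $0\neq t\in A$ and $0\ne(y,w)\in\mathbf C\oplus\mathbf C^{n-1}$. This is a $\mathbf P^{n-1}$-bundle over $\mathbf P(A)$. It sweeps out a rational normal scroll of dimension $n+1$, with $\mu=1$.

Take a binary form $f$ of degree $c$ with distinct roots $(1:\tau_1),\dots,(1:\tau_c)$. Consider the projection that sends the line above to the row space of
$$\begin{pmatrix}t_0&t_1&0&0\\ 0&yt_0^c&yf(t)&w\end{pmatrix}.$$
The $c$ points given by $f(t)=0$, $w=0$ go to the line $A$. Every other point goes to a line meeting $A$ only at $t$. On this open set the map is an embedding, because the second row is an injective linear function of $(y,w)$ modulo the first.

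Near the $i$-th special point put $t=(1,\tau)$, $y=1$ and $u=(f(t),w)\in\mathbf C^n$. The rows reduce to $(1,0,-\tau u)$ and $(0,1,u)$. So this branch is smooth, with tangent space $\{(-\tau_iu,u)\}$. The $c$ branches are pairwise transversal, and hence $\nu(X)=\binom c2$.

**Remark 1.4.** Suppose that $Z$ is a cone with vertex $V_0$ and that $\ell\in X$ satisfies $L\subset V_0$. Then every $\tau\in T_\ell X\subset\operatorname{Hom}(L,V/L)$ takes its values in $\hat Z$ (modulo $L$). Indeed, take an arc $\ell(s)$ in $X$ with tangent vector $\tau$, and a holomorphic $w(s)\in L(s)$. Then $(w(s)-w(0))/s\in\hat Z$, and we pass to the limit.

The varieties with $\nu=0$ will lie on the following cones. Let
$$V=V_0\oplus(A\otimes B),\qquad \dim V_0=v,\quad\dim A=2,\quad\dim B=m+1,\quad n=v+m,$$
so that $\dim\mathbf P(V)=2n+1-v$. Let $Z_{v,m}$ be the cone with vertex $V_0$ over the Segre variety $\Sigma=\mathbf P(A)\times\mathbf P(B)$. It is swept out by each of the two families of linear spaces
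$$R_\lambda=V_0\oplus(\lambda\otimes B),\qquad F_b=V_0\oplus(A\otimes b).$$
For $\psi\in\operatorname{Hom}(A,V_0)$ and $0\ne b\in B$ put
$$L_{\psi,b}=\{\psi(t)+t\otimes b\mid t\in A\}.$$

**Definition.** $X\subset G(1,2n+1-v)$ is of *Segre type* $(v,m)$ if $Z=Z_{v,m}$ and the general line of $X$ has the form $L_{\psi,b}$.

In this case every line of $X$ lies in some $F_b$. Since the local rings of $X$ are factorial, the projection $S\to A\otimes B$ can be written locally as
$$g\otimes b,\qquad\text{with } g:S\to A \text{ and } b\in B\text{ regular}.\tag{1.1}$$

**Lemma 1.5.** *Let $X$ be of Segre type $(v,m)$.*

*(a) If $\langle\xi\rangle\subset Z$ for every planar $\xi$ whose common point is in $V_0$, then $\nu(X)=0$.*

*(b) If $m\ge2$ and $\nu(X)<\infty$, then $\nu(X)=0$.*

*Proof.* For general $\xi$, and hence for every $\xi$, the span $\langle\xi\rangle$ lies in a space $V_0\oplus(A\otimes B')$ with $\dim B'=2$. The lines in these spaces depend on at most $2(m-1)+2(v+2)=2n+2$ parameters. By Lemma 1.2(b) we only have to control the planes.

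Let $\xi$ be planar with common point $z$, and let $\eta=\xi\times\{z\}\subset I$. Suppose first that $z\notin V_0$. Near $\eta$, the point of $Z$ determines $b\in\mathbf P(B)$ as a regular function, and $S\subset F_b$. This function is constant on $\eta$, so $\langle\xi\rangle\subset F_b\subset Z$. This proves (a).

For (b), suppose that $\langle\xi\rangle\not\subset Z$, so that $z\in V_0$. No line in the support of $\xi$ lies in $V_0$. This is clear if $\xi$ is reduced, and follows from Remark 1.4 otherwise. Hence $b\ne0$ in (1.1), and near $\eta$ the preimage of $V_0$ in $I$ is defined by two equations.

Now $I^{[2]}$ has dimension $2n+2$. The condition of being contracted to a point of $\mathbf P(V_0)$ is locally given by $4+(v-1)$ equations. Distinct subschemes of $I$ satisfying it give distinct planar subschemes of $X$. So $\xi$ lies in an irreducible family of planar schemes of dimension at least $n+m-1>n$. By Lemma 1.2(a), all the planes together sweep out a set of dimension at most $n+1$. ∎

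**Example 1.6.** Fix a basis $\lambda_0,\lambda_1$ of $A$. Let $X_v$ consist of the lines joining a point $\lambda_0\otimes b$ to a point of $V_0\oplus\langle\lambda_1\otimes b\rangle$. It is the closure of the set of lines $L_{\psi,b}$ with $\psi(\lambda_0)=0$. It is isomorphic to the blow-up of $\mathbf P^n$ along a $\mathbf P^{v-1}$, and $X_0$ is the Veronese variety. A planar scheme with common point in $V_0$ spans a plane of $R_{\lambda_0}$, so $\nu(X_v)=0$.

**Example 1.7.** Let $V_0=A$, so that $v=2$ and $N=2n-1$. Give $F_b$ the symplectic form
$$\omega(w+t\otimes b,\ w'+t'\otimes b)=w\wedge t'+t\wedge w'.$$
The isotropic lines of the spaces $F_b$ form a bundle of smooth quadric threefolds over $\mathbf P(B)$. Let $Q\subset G(1,2n-1)$ be its image. A line of $F_b$ other than $V_0$ determines $b$ regularly. So $Q$ has dimension $n+1$ and is smooth outside the single point $[V_0]$. The line $L_{\psi,b}$ belongs to $Q$ if and only if $\operatorname{tr}\psi=0$.

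Let $X\subset Q$ be *any smooth irreducible divisor not containing $[V_0]$*, for instance a general hypersurface section of any degree. It cuts a hypersurface section on each quadric. So it sweeps out each $F_b$, and it is of Segre type $(2,n-2)$.

If $\xi\subset X$ is planar with common point $z\in V_0$, then over $\xi$ we have
$$S\subset z^\perp=V_0\oplus\langle z\otimes b\rangle\subset R_z.$$
Hence $\langle\xi\rangle\subset Z$, and $\nu(X)=0$ by Lemma 1.5(a).

## 2. Some auxiliary results.

From now on we assume $c\ge2$, that is, $N\ge n+3$.

**Proposition 2.1.** *If a general tangent space of $Z$ is disjoint from a general line of $X$, then $\nu(X)\ge\mu^2\binom c2$.*

*Proof.* Take general vectors $x_1,\dots,x_c\in\hat Z$, and let $T_i$ be the tangent space of $\hat Z$ at $x_i$. Fix $i<j$, one of the $\mu$ lines $\ell_i$ through $x_i$, and one of the $\mu$ lines $\ell_j$ through $x_j$. Let $K_{ij}$ be the span of the other $c-2$ vectors. Since $\dim V=n+2+c$ and $Z$ is nondegenerate, the hypothesis gives
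$$V=T_i\oplus L_j\oplus K_{ij}=L_i\oplus T_j\oplus K_{ij}.\tag{2.1}$$

For $(k_1,\dots,k_c)\in V^c$ close to $(x_1,\dots,x_c)$, consider the equations
$$x+y'+\sum_{h\ne i,j}a_hk_h=k_i,\qquad x'+y+\sum_{h\ne i,j}a'_hk_h=k_j.$$
The unknowns are $\ell,\ell'\in X$, vectors $x,x'\in L$ and $y,y'\in L'$, and scalars $a_h,a'_h$. They range over a manifold of dimension $2\dim V$.

When $k_h=x_h$ for all $h$, there is the solution
$$\ell=\ell_i,\quad \ell'=\ell_j,\quad x=x_i,\quad y=x_j,\quad x'=y'=0,\quad a_h=a_h'=0.$$
Because $x'=y'=0$, the linearized equations involve separate sets of variables. The first has image $T_i+L_j+K_{ij}$, and the second has image $L_i+T_j+K_{ij}$. By (2.1) and the implicit function theorem, the solution persists for all nearby $(k_1,\dots,k_c)$.

Choose the $k_h$ general, so that $K=\langle k_1,\dots,k_c\rangle$ is a general centre of projection. The equations show that $\dim K\cap(L+L')\ge2$, so $\ell$ and $\ell'$ have the same image. We have thus found a point of $D_\pi$ near each of the $\mu^2\binom c2$ distinct pairs $\{\ell_i,\ell_j\}$. ∎

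To treat the remaining case we use a classical lemma of Palatini: if the secant variety of an irreducible variety $Y$ has dimension at most $\dim Y+1$, then it is a linear space. It gives the following form of the trisecant lemma.

**Lemma 2.2.** *Let $\Theta\subset\mathbf P^N$ be closed, of dimension at most $n+1$. The line joining two general points $x,x'\in Z$ contains no point of $\Theta$ other than possibly $x$ and $x'$.*

*Proof.* Otherwise there is a nowhere zero holomorphic function $\gamma$ on an open subset of $\hat Z\times\hat Z$ with $x+\gamma(x,x')x'\in\hat\Theta$. The differential of this map has rank at most $n+2$. Its image together with $x'$ spans $T_x\hat Z+T_{x'}\hat Z$. By Terracini's lemma the secant variety of $Z$ has dimension at most $n+2$. It is therefore linear, which contradicts $N\ge n+3$. ∎

**Lemma 2.3.** *Suppose that a general tangent space of $Z$ meets a general line of $X$. Then one of the following holds:*

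*(i) $Z$ is a cone and every line of $X$ meets its vertex;*

*(ii) $X$ is an isomorphic linear projection of a variety of Segre type $(v,m)$ with $m\ge c$.*

*Proof.* Let $L$ be a general line of $X$ and $x$ a general point of $Z$. The projection of $Z$ from $L$ has non-injective differential at $x$, so its fibre through $x$ has positive dimension. This fibre lies in the plane $\langle L,x\rangle$.

A general line through $x$ in this plane is a general secant line of $Z$. By Lemma 2.2 with $\Theta=Z$, the fibre is a line. It meets $L$ at a point $e_L(x)$. If the rational map $e_L:Z\dashrightarrow L$ is constant, its value is a vertex of $Z$, and we get (i).

Suppose that $e_L$ is dominant. A general point $e\in L$ is a general point of $Z$. Each component of the fibre of $e_L$ over $e$ is an $n$-dimensional cone with vertex $e$. Any such cone in $Z$ gives a hypersurface in the base locus of the second fundamental form of $Z$ at $e$.

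Suppose that the union of these hypersurfaces had degree at least two. The second fundamental form would then be spanned by a single quadric, of rank at least two. The partial derivatives of the third fundamental form belong to the second [G-H1], so the third would vanish. Then $Z$ would lie in a $\mathbf P^{n+2}$, which is not the case. Hence there is exactly one $\mathbf P^n\subset Z$ through $e$, and it is the fibre of $e_L$. (This argument is classical.)

These spaces $\mathbf P^n$ form a one-parameter family that does not depend on $L$. Intersection with a general $L$ identifies the parameter curve birationally with $L$. So the family is given by a subbundle $\mathcal R\subset V\otimes\mathcal O$ of rank $n+1$ on a line $\mathbf P(A)$. Each general $L$ is given by a map $\mathcal O(-1)\to\mathcal R$, unique up to a scalar.

These maps generate $\mathcal R$ generically, because the lines sweep out $Z$. Since $\mathcal R$ has no positive summand,
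$$\mathcal R=(V_0\otimes\mathcal O)\oplus(B\otimes\mathcal O(-1))$$
for some vector spaces $V_0$ and $B$, of dimensions $v$ and $m+1$ with $v+m=n$.

The inclusion $\mathcal R\subset V\otimes\mathcal O$ factors through a linear map
$$H^0(\mathcal R^*)^*=V_0\oplus(A\otimes B)\longrightarrow V.$$
This map is surjective by nondegeneracy, so $m\ge c$. It is injective on each $R_\lambda$, so its centre misses $Z_{v,m}$. A map $\mathcal O(-1)\to\mathcal R$ is a pair $(\psi,b)$, so a general line of $X$ lifts to a line $L_{\psi,b}$. The closure of the set of these lifts maps finitely and birationally onto $X$. Since $X$ is smooth, this map is an isomorphism. ∎

**Lemma 2.4.** *If $\nu(X)<\infty$, case (i) of Lemma 2.3 does not occur.*

*Proof.* Suppose that all the lines meet the vertex $V_0$, and let $v=\dim V_0\le n$. They do not all pass through one point. Otherwise every $\xi$ would be planar and the planes would fill the secant variety of $Z$, contradicting Lemma 1.2(a).

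Consider the pairs of distinct lines, neither contained in $V_0$, that meet $V_0$ at the same point. They are defined locally by $v-1$ equations, so each component of their family has dimension at least $2n-v+1>n$. Let $\Theta$ be the closure of the union of $Z$ and the planes spanned by these pairs. By Lemma 1.2(a), $\dim\Theta= n+1$. We will find a third point of $\Theta$ on a general secant line of $Z$, contradicting Lemma 2.2.

The variety
$$\mathcal A=\{(x,e)\in V\times V_0\mid x\notin V_0,\ e\ne0,\ \langle x,e\rangle\in X\}$$
is irreducible of dimension $n+3$. The map
$$\mathcal A\times\mathcal A\to\hat Z\times\hat Z,\qquad (x_1,e_1,x_2,e_2)\mapsto(x_1+e_2,\ x_2+e_1)$$
is dominant, as one sees by letting $e_1$ and $e_2$ tend to zero. Its fibre over a general pair $(u_1,u_2)$ therefore has pure dimension two. The fibre embeds in $V_0\oplus V_0$ by $(e_1,e_2)$. Let $Y$ be its closure in the projective completion of $V_0\oplus V_0$.

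We claim that $Y$ has a point at infinity outside the two disjoint linear spaces $\{e_1=0\}$ and $\{e_2=0\}$ of the hyperplane at infinity. Each component of $Y$ has a connected curve at infinity. If the claim failed, this curve would lie in exactly one of the two spaces. Since $\mathcal A\times\mathcal A$ is irreducible, the same space would occur for all components of a general fibre. But exchanging the two factors exchanges the two spaces. This proves the claim.

So the fibre contains an arc $(e_1(s),e_2(s))$, $0<|s|\ll1$, along which $e_1$ and $e_2$ are independent and have poles of the same order $q>0$. The lines
$$L_1(s)=\langle e_1,\ u_1-e_2\rangle,\qquad L_2(s)=\langle e_2,\ u_2-e_1\rangle$$
belong to $X$. The subspace $U(s)=\langle e_1,e_2\rangle\subset V_0$ has a limit $U$, and we identify $U(s)$ with $U$ by a fixed projection. Then
$$L_i(s)=\{w+\alpha_i(w)u_i\mid w\in U(s)\},\qquad \alpha_1(w)=-\frac{e_1\wedge w}{e_1\wedge e_2},\quad\alpha_2(w)=\frac{e_2\wedge w}{e_1\wedge e_2}.$$

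The two forms $\alpha_i$ have the same order $r$ at $s=0$. Write $\alpha_i=s^r(a_i+O(s))$ with $0\neq a_i\in U^*$. The product $\alpha_1\wedge\alpha_2=\pm1/(e_1\wedge e_2)$ has order $r+q$. If $r\le0$, this exceeds $2r$, so $a_1$ and $a_2$ are proportional. There are three cases.

* If $r<0$, the limit lines are $\langle\ker a_1,u_1\rangle$ and $\langle\ker a_1,u_2\rangle$. Their plane lies in $\Theta$ and contains the whole secant line $\langle u_1,u_2\rangle$.
* If $r=0$, the limit lines are $\{w+a_i(w)u_i\mid w\in U\}$, and they meet at $\ker a_1$. Their plane lies in $\Theta$ and contains $a_1(w)u_1-a_2(w)u_2$ for every $w\in U$.
* If $r>0$, both lines tend to $U$. In an affine chart of the Grassmannian their difference is $\alpha_1\otimes u_1-\alpha_2\otimes u_2$. Since $X$ is smooth, $a_1\otimes u_1-a_2\otimes u_2$ is tangent to $X$ at $[U]$. By Remark 1.4, $a_1(w)u_1-a_2(w)u_2\in\hat Z$ for every $w\in U$.

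In the last two cases a general $w$ gives a third point of $\Theta$ on $\langle u_1,u_2\rangle$. So all three cases are impossible. ∎

## 3. The main theorems.

**Theorem 3.1.** *Let $X\subset G(1,N)$ be a smooth, irreducible, nondegenerate, uncompressed $n$-fold, with $N\ge n+3$. Let $\mu$ be the number of its lines through a general point of their union. Then exactly one of the following holds:*

*(a) $\displaystyle\nu(X)\ge\mu^2\binom{N-n-1}{2}$;*

*(b) $\nu(X)=0$, and $X$ is an isomorphic linear projection of a variety of Segre type $(v,n-v)$ with $0\le v\le 2n+1-N$.*

*For all $n\ge1$ and $N\ge n+3$ there is such an $X$ with $\nu(X)=\binom{N-n-1}{2}$.*

*Proof.* Suppose that (a) fails. By Proposition 2.1 and Lemmas 2.3 and 2.4, $X$ is an isomorphic projection of a variety $\tilde X\subset G(1,2n+1-v)$ of Segre type $(v,m)$, with $m\ge c\ge2$. A general projection of $X$ is also a projection of $\tilde X$, with the same finite double point scheme. So $\nu(X)=\nu(\tilde X)$ by Lemma 1.1, and this number is zero by Lemma 1.5(b). The last assertion is Example 1.3. ∎

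**Corollary 3.2.** *Let $X$ be as in Theorem 3.1, with $N\ge2n+1$. Suppose that some projection of $X$ to $G(1,n+1)$ has a double point scheme of length less than $\binom{N-n-1}{2}$. Then $N=2n+1$ and $X$ is the Veronese variety.*

*Proof.* By Lemma 1.1 we are in case (b). So $N=2n+1$ and $v=0$, and the lines of $X$ are the lines $A\otimes b$. ∎

**Theorem 3.3.** *Let $X$ be as in Theorem 3.1, with $N\ge2n-1$ and $\nu(X)<\binom{N-n-1}{2}$. Then $X$ is an isomorphic linear projection of one of the following:*

1. *the Veronese variety $X_0\subset G(1,2n+1)$;*
2. *the blow-up $X_1\subset G(1,2n)$ of $\mathbf P^n$ at a point;*
3. *the blow-up $X_2\subset G(1,2n-1)$ of $\mathbf P^n$ along a line;*
4. *a smooth divisor of $Q\subset G(1,2n-1)$ not containing $[V_0]$.*

*Conversely, all the varieties in 1–4 project isomorphically to $G(1,n+1)$.*

*Proof.* The converse was shown in Examples 1.6 and 1.7. By Theorem 3.1 we may assume that $X$ is of Segre type $(v,m)$, with $v\le2$, $m\ge2$ and $\nu(X)=0$. If $v=0$ we get $X_0$, so let $v\in\{1,2\}$. Note that $2m+2>n+1$.

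The only line that could lie in $V_0$ is $\ell_0=[V_0]$, when $v=2$. Suppose that $\ell_0\in X$. Then the differential of the map $g\otimes b$ of (1.1) is injective at $\ell_0$. If $b(\ell_0)=0$, its rank would be at most $m+1<n$. So $b(\ell_0)\ne0$ and $g(\ell_0)=0$. It follows that $n=4$, $m=2$, and the entries of $g$ are local coordinates at $\ell_0$.

In all cases, then, $b$ defines a morphism $X\to\mathbf P(B)$. Put $\mathcal M=b^*\mathcal O(1)$, so that globally $g:S\to A\otimes\mathcal M^{-1}$. Let $\Delta$ be the divisor of $\delta=\det g$. It consists of the lines meeting $V_0$, and
$$\mathcal O(\Delta)=\det S^*\otimes\mathcal M^{-2}.\tag{3.1}$$
For $z\in\mathbf P(V_0)$, let $C_z\subset\mathbf P(V/z)$ be the set of lines of $X$ through $z$.

*Step 1: $\ell_0\notin X$, and for general $z$ all the lines of $C_z$ lie in a single space $R_{\lambda(z)}$.*

For lines in $F_b$, passing through $z$ imposes $v$ conditions. So every component of $C_z$ has dimension at least $m$.

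A component not containing $\ell_0$ maps finitely to $\Sigma$ under the projection from $V_0$. It cannot map onto $\Sigma$. If it did, its pairs of lines would form a family of dimension $2m+2$. Their planes would sweep out a cone dominating $\mathbf P(A\otimes B)=\mathbf P^{2m+1}$, contradicting Lemma 1.2(a).

If $\ell_0\in X$, exactly one component $C_z^0$ passes through it. Locally it is the surface $g(z)=0$, and its projection to $\mathbf P(A)$ is not constant. Thus every $C_z$ has pure dimension $m$, and every component of $\Delta$ dominates $\mathbf P(V_0)$.

Now let $z$ be general. We claim that for any two components of $C_z$, possibly equal, the join of their images in $\Sigma$ has dimension at most $m+1$. As $z$ varies, the corresponding pairs of lines move in families of dimension $2m+v-1>n$. So their planes lie in a fixed closed set $\Theta$ of dimension at most $n+1$.

If the claim failed, these planes would sweep out, for fixed $z$, a cone $J_z\subset\Theta$ with vertex $z$ and dimension at least $m+3$. This is impossible for $v=1$. For $v=2$, $J_z$ would be a component of $\Theta$, and hence the same for infinitely many $z$. It would then be a cone with vertex $V_0$, of dimension at least $m+4>n+1$. The claim follows.

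The lines in the fibre of $X$ over $b$ cover $F_b$, so some component $C$ of $C_z$ maps onto $\mathbf P(B)$. Its image is a hypersurface of $\Sigma$. By the claim and Palatini's lemma, this image spans at most a $\mathbf P^{m+1}$. It therefore lies in two independent hyperplanes, and so it is $\{\lambda\}\times\mathbf P(B)$ for some $\lambda$.

By the claim again, a component of $C_z$ whose lines are not all in $R_\lambda$ maps to a point of $\mathbf P(B)$. Since $m\ge2$, this can only happen for $C_z^0$.

It remains to exclude $\ell_0\in X$. In that case $C_z^0$ is the plane of all lines through $z$ in $F_{b_0}$, where $b_0=b(\ell_0)$. The unique component of $\Delta$ through $\ell_0$ consists of the lines of $F_{b_0}$ that meet $V_0$. Let $\Delta'$ be the union of the other components.

The divisor $\Delta'$ contains $C$, which has a point over $b_0$. So $\Delta'$ meets the plane $C_z^0$, necessarily in a curve. On the other hand, $\Delta'\cap C_z$ is a fibre of $\Delta'\to\mathbf P(V_0)$. It is therefore a union of components of $C_z$ other than $C_z^0$, and its lines lie in $R_\lambda$. So the curve is the pencil of lines through $z$ in the plane $R_\lambda\cap F_{b_0}$. This pencil contains $\ell_0\notin\Delta'$, a contradiction.

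By Step 1, $g$ has rank one along $\Delta$. Its kernel and image define a morphism $(z,\lambda):\Delta\to\mathbf P(V_0)\times\mathbf P(A)$. The image $\Phi$ of this morphism is the graph of a map $\mathbf P(V_0)\to\mathbf P(A)$. Let $k$ be the degree of this map, with $k=0$ if $v=1$.

*Step 2: $\Delta$ is reduced.*

Suppose that a prime divisor $\Delta_1$ appears in $\Delta$ with multiplicity at least two, and let $\ell\in\Delta_1$ be general. Then $T_\ell\Delta=T_\ell X$. So the kernel $T$ of the differential of $z:\Delta\to\mathbf P(V_0)$ has dimension at least $m+1$. Its vectors are tangent to $\mathbf P(V/z)$ and define planar schemes. As $\ell$ varies, these form a family of dimension at least $n-1+m>n$.

Suppose that the projection from $V_0$ is injective on $T$. Then it maps $T$ onto the tangent space of $\Sigma$. The tangent spaces of $\Sigma$ along $\{\lambda\}\times\mathbf P(B)$ fill $\mathbf P(A\otimes B)$. So our planes sweep out a set of dimension at least $2m+2$, contradicting Lemma 1.2(a).

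Hence $v=2$, and $T$ contains the direction from $\ell$ to the point $V_0/z$. The component $C$ of $C_z$ through $\ell$ is a hypersurface of $P=\mathbf P(R_\lambda/z)\cong\mathbf P^{m+1}$ not containing that point. It follows that $T\supset T_\ell P$, and by continuity $TP|_C\subset TX|_C$.

The induced map $TP|_C\to\mathcal O(\Delta_1)|_C$ is nonzero at $\ell$, because $T\cap T_\ell\Delta_1=T_\ell C$ by generic smoothness. Let $\Gamma\subset C$ be an irreducible curve through $\ell$. Since $TP$ is ample, $\Delta_1\cdot\Gamma>0$. No other component of $\Delta$ contains $\Gamma$, so $\Delta\cdot\Gamma>0$. But $\det S^*$ and $\mathcal M$ both restrict to $\mathcal O(1)$ on $C$, so (3.1) gives $\Delta\cdot\Gamma<0$. This contradiction proves Step 2.

*Step 3: the cases $k=0$ and $k=1$.*

A general fibre of $X\to\mathbf P(B)$ is smooth, and each of its components sweeps out $F_b$. Any two such components would meet: they are plane curves if $v=1$, and surfaces of positive order in $G(1,3)$ if $v=2$. So the fibre is connected, and $H^0(X,\mathcal M)=B^*$.

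Let $p:S\to V_0$ be the projection, and put
$$\hat\psi=p\circ\operatorname{adj}(g)\in H^0\big(X,\operatorname{Hom}(A,V_0)\otimes\mathcal M(\Delta)\big).$$
A point outside $\Delta$ is the line $L_{\psi,b}$ with $\psi=\hat\psi/\delta$. At a point of $\Delta$, the map $\hat\psi$ has image $z$ and kernel $\lambda$. By changing the complement of $V_0$ in $V$, we can subtract any linear function of $b$ from $\psi$.

If $k=0$, then $\lambda$ is a constant $\lambda_0$, and $\hat\psi(\lambda_0)$ vanishes on the reduced divisor $\Delta$. So $\psi(\lambda_0)$ is a section of $V_0\otimes\mathcal M$, that is, a linear function of $b$. We may assume that it is zero, and then $X=X_v$.

If $k=1$, identify $V_0$ with $A$ so that $\lambda(z)=z$. Then $\hat\psi$ is nilpotent along $\Delta$. In the same way $\operatorname{tr}\psi$ is a linear function of $b$, which we may assume to be zero. So $X$ is a divisor of $Q$, and it does not contain $[V_0]$ by Step 1.

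*Step 4: $k\ge2$ is impossible.*

Here $v=2$ and $n=m+2\ge4$. Consider the morphism
$$\varphi=(\delta b,\hat\psi):X\longrightarrow\mathbf P\big(B\oplus\operatorname{Hom}(A,V_0)\big)=\mathbf P^{n+2}.$$
It embeds $X\setminus\Delta$ in the complement of $\mathbf P^3=\mathbf P(\operatorname{Hom}(A,V_0))$. It maps $\Delta$ onto $\Phi$, regarded as a smooth rational curve of bidegree $(1,k)$ on the quadric $Q_0=\{\det=0\}\subset\mathbf P^3$.

The equations of $Q_0$ in $\mathbf P^{n+2}$ pull back to $\delta b$ and $\delta\det p$, which generate the ideal of $\Delta$. Since $\Delta$ is reduced, the ideal of $\Phi$ also pulls back into that of $\Delta$. Taking conormal bundles in $\mathbf P^{n+2}$, we obtain maps
$$\mathcal N^*_{Q_0}|_\Phi\longrightarrow\mathcal N^*_\Phi\longrightarrow\varphi_*\mathcal O_\Delta(-\Delta).\tag{3.2}$$

On the line $\langle z,\ w+\lambda\otimes b\rangle$ we have $(b:\det p)=(b:z\wedge w)$, and these are linear coordinates on $\mathbf P(R_\lambda/z)$. So the spaces $\mathbf P(R_\lambda/z)$ are the fibres of the $\mathbf P^{m+1}$-bundle $\mathbf P(\mathcal N_{Q_0}|_\Phi)$. In this bundle $\Delta$ is a divisor containing no fibre, of some relative degree $d$. The composite map in (3.2) is the restriction of linear forms to the fibres of $\Delta$.

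Suppose that $d\ge2$. Then the composite is an isomorphism, so the first map in (3.2) splits. That map is the direct sum of the corresponding map of conormal bundles in $\mathbf P^3$ and the identity of $B^*\otimes\mathcal O_\Phi(-1)$. Hence the sequence
$$0\to\mathcal N_{\Phi/Q_0}\to\mathcal N_{\Phi/\mathbf P^3}\to\mathcal N_{Q_0/\mathbf P^3}|_\Phi\to0$$
splits. By a theorem of Griffiths and Harris ([G-H2], see also [EGPS]), this sequence splits for a smooth curve on a smooth surface of $\mathbf P^3$ only if the curve is the complete intersection with another surface. This forces $k=1$.

Suppose that $d=1$. Then $\Delta$ is a $\mathbf P^m$-bundle over $\Phi$, and $\mathcal O(\Delta)$ restricts to $\mathcal O(-1)$ on its fibres. By [F-N], $X$ is the blow-up of a complex manifold $X'$ along a copy of $\Phi$, with conormal bundle $\varphi_*\mathcal O_\Delta(-\Delta)$. The map $\varphi$ descends to an injective map $X'\to\mathbf P^{n+2}$.

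Each hyperplane $C_z$ misses the point $V_0/z$, so $B^*\otimes\mathcal O_\Phi(-1)$ maps isomorphically onto that conormal bundle. Therefore $X'\to\mathbf P^{n+2}$ is an embedding, and $\Phi=X'\cap\mathbf P^3$ is a transversal linear section. A smooth $n$-fold in $\mathbf P^{n+2}$ with $n\ge4$ has Picard group generated by $\mathcal O(1)$ [L]. By adjunction, $\deg\Phi=k+1$ divides $\deg K_\Phi=-2$. So again $k\le1$. ∎

## 4. Remarks and questions.

**Remark 4.1.** By Theorem 3.3, for $N\ge\max(n+3,2n)$ a variety with $\nu=0$ is isomorphic to $\mathbf P^n$ or to its blow-up at a point. The range $N\ge 2n$ is optimal for any finiteness statement of this kind. For every $N$ with $n+3\le N\le2n-1$, general projections of the hypersurface sections of $Q$ give smooth, nondegenerate, uncompressed $n$-folds in $G(1,N)$ with $\nu=0$ and arbitrarily large degree.

**Remark 4.2.** In [A], $X$ is said to have positive secant defect if the solid spanned by two general lines of $X$ contains infinitely many of them. Section 4 of that paper states that, for $N\ge n+3$, this holds for every uncompressed $X$ that is not a cone and projects isomorphically to $G(1,n+1)$.

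The varieties of Example 1.7 with $n\ge4$ are counterexamples. The solid spanned by general lines $L_{\psi_1,b_1}$ and $L_{\psi_2,b_2}$ is disjoint from $V_0$. The lines of $Q$ in it correspond to the points of the line joining $(\psi_1,b_1)$ and $(\psi_2,b_2)$ in $\mathbf P(\mathfrak{sl}(A)\oplus B)$.

In this space $X$ corresponds to an irreducible hypersurface. Since $[V_0]\notin X$, the hypersurface meets the plane $b=0$ only along the conic $\det\psi=0$. So it is not a hyperplane, and it does not contain its general secant line. Hence $X$ has no secant defect. In particular $X$ is not the image of the Veronese variety under any rational linear projection.

The choice of coordinates in the proof of [A, Lemma 2.2] is possible only under the hypothesis of our Proposition 2.1. Lemmas 2.3 and 2.4 deal with the complementary case.

**Question 4.3.** Theorem 3.1 covers the whole range $N\ge n+3$, but we have made case (b) explicit only for $v\le2$. For $v\ge3$ and $m\ge2$, is $X_v$ the only smooth variety of Segre type $(v,m)$ with $\nu=0$? A positive answer would complete the classification for $n+3\le N\le 2n-2$. One new difficulty is that infinitely many lines of $X$ could lie in the vertex.
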